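\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\1{\mathbf 1}
\def\eps{\varepsilon}
\def\Gc{\mathcal G}

\begin{document}

\title{Leading constants of the minimax regret in oblivious multi-armed bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the adversarial bandit problem with $K$ arms, $T$ rounds and rewards in $[0,1]$ fixed in advance. When $K$ and $T/K$ exceed a fixed power of $\ln T$, we show that the minimax regret lies between $(\frac12-o(1))\sqrt{KT}$ and $(\frac1{\sqrt2}+o(1))\sqrt{KT}$. The upper bound is one half of the best previous one, $\sqrt{2KT}$. For the regret against sequences of arms with $S\to\infty$ segments, we find the exact equivalent $\sqrt{SKT/2}$ on the class of rewards for which uniform play has regret $o(T)$. The algorithm tests a few arms at a time, at secret random dates. The main difficulty is to share the rounds between these tests without letting the test of an arm influence the benchmark to which it is compared.
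\end{abstract}

\section{Introduction}

In the adversarial bandit problem, a table of rewards in $[0,1]$, with $T$ rows and $K$ columns, is fixed before the game starts. At each round, a player selects one arm and sees only the reward of this arm. The regret is the expected shortfall with respect to the best arm in hindsight. If all the rewards are disclosed after each round, the minimax regret is known up to a factor $1+o(1)$: it is equivalent to $\sqrt{(T/2)\ln K}$ as $T$, and then $K$, become large, see \cite{CB97}. The corresponding constant under bandit feedback is not known.

The order of magnitude is $\sqrt{KT}$. The lower bound $\frac1{20}\sqrt{KT}$ is due to Auer, Cesa-Bianchi, Freund and Schapire \cite{ACFS}, and the first upper bound of the same order to Audibert and Bubeck \cite{AB}. The latter was brought down to $2\sqrt{2KT}$ in \cite{ABL}, and then to $\sqrt{2KT}$ by Lattimore and Szepesv\'ari \cite{LS} through a Bayesian argument, see \cite{ZL} for an efficient algorithm with the same leading term. To our knowledge, this is the best available constant. When the player competes with sequences of arms made of $S$ constant segments, the classical upper bounds are of order $\sqrt{SKT}$ times the square root of a logarithm, see \cite{ACFS,AB}, and see \cite{Zhang} for recent work on the case where $S$ is unknown.

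In this paper, we prove the upper bound $(1+o(1))\sqrt{KT/2}$ and the lower bound $(\frac12-o(1))\sqrt{KT}$. This leaves a factor $\sqrt2$, and we do not determine the exact constant for the best fixed arm. We do determine it for the problem with $S\to\infty$ segments in the weak signal regime, by which we mean that uniformly random play has regret $o(T)$. The minimax regret is then equivalent to $\sqrt{SKT/2}$.

The algorithms of \cite{ACFS,AB,ABL,ZL} follow all the arms simultaneously, and their analysis hardly uses the fact that the table is fixed. We proceed in another way. Most arms are left idle. From time to time, one of them starts a sequential test, during which it is sampled at a rate much larger than $1/K$. An arm that passes its test enters a short list, on which a standard algorithm is run. The dates of the tests are driven by exponential variables, in such a way that the state of a test has an explicit posterior law given the rest of the system. Both the cost of the tests and the delay in finding a good arm can be read from this law, for arbitrary rewards.

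The delicate point is that the tests compete for the rounds. When too many are running, the common benchmark must be raised. The benchmark then depends on each test, which should destroy the posterior formula. We raise it at random, with a probability that varies slowly with the number of tests, and show that a given arm is rarely pivotal.

Several ingredients come from elsewhere. Tests restarted at zero go back to Page \cite{Page}, and were used to search among many sequences in \cite{LPXG}. Exponential perturbations are those of Kalai and Vempala \cite{KV}. Checks of discarded arms at random dates appear in \cite{AGO}, small pools of candidates in \cite{PZ}, and our randomized threshold is akin to the sparse vector technique of differential privacy \cite{DR}.

Section \ref{sec:model} contains the model and the algorithm. The main results are stated in Section \ref{sec:main}. The upper bounds are proved in Section \ref{sec:upper}, and the lower bounds in Section \ref{sec:lower}.

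\section{The bandit problem with randomized tests}\label{sec:model}

\subsection{Rewards and regret}

A table is an element $x=(x_{t,i})$ of $[0,1]^{T\times K}$. At round $t$, a possibly randomized algorithm selects an arm $A_t$, on the basis of its past observations, and observes $x_{t,A_t}$. It may depend on $T$, $K$ and on the integer $S$ below.

A comparator with $S$ segments is a sequence of arms $j=(j_t)_{t\le T}$ with at most $S-1$ changes. We identify an arm with a constant sequence, and set
\[
X_j:=\sum_{t\le T}x_{t,j_t},\qquad \bar X:=\frac1K\sum_{i\le K}X_i,\qquad V_S(x):=\max\{X_j: j\mbox{ has $S$ segments}\}.
\]
The regret of uniform play is $V_S(x)-\bar X$. For $\eps\in(0,1]$, we define
\[
R^\eps_S(T,K):=\inf_{\rm algorithms}\ \sup_{x:\ V_S(x)-\bar X\le \eps T}\Big(V_S(x)-\E\sum_{t\le T}x_{t,A_t}\Big).
\]
The constraint is void for $\eps=1$, so that $R(T,K):=R^1_1(T,K)$ is the usual minimax regret.

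\subsection{Exponential weights with rare observations}

We shall use the fixed share rule of \cite{HW}, in a bandit form close to Exp3.S \cite{ACFS}. Fix $\gamma>0$, $\delta\in(0,1]$ and $T\ge2$. There are $d$ experts, whose rewards $y_t\in[0,1]^d$ are predictable. The vector $w_1$ is uniform. At round $t$, with conditional probability $\delta$, an expert is drawn from $w_t$ and its reward is observed. One then sets
\begin{equation}\label{eq:share}
\hat\ell_{t,s}:=\frac{1-y_{t,s}}{\delta w_{t,s}}\1_{\{s\text{ is observed}\}},\qquad
w_{t+1,s}:=\Big(1-\frac1T\Big)\frac{w_{t,s}e^{-\gamma\hat\ell_{t,s}}}{\sum_{s'}w_{t,s'}e^{-\gamma\hat\ell_{t,s'}}}+\frac1{dT}.
\end{equation}

\begin{Lemma}\label{lem:share}
Let $(s_t)$ be predictable with values in $\{1,\dots,d\}\cup\{\partial\}$, and let $\nu$ be the number of maximal intervals on which it is constant and different from $\partial$. Then,
\[
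\E\sum_{t:\,s_t\ne\partial}\big(y_{t,s_t}-\langle w_t,y_t\rangle\big)\le\frac{\ln(dT)\,\E[\nu]+2}{\gamma}+\frac{\gamma dT}{2\delta}.
\]
\end{Lemma}

\begin{proof}
Since $e^{-u}\le1-u+u^2/2$ for $u\ge0$, \eqref{eq:share} implies
\[
\gamma\big(\langle w_t,\hat\ell_t\rangle-\hat\ell_{t,s}\big)\le\ln\frac{w_{t+1,s}}{w_{t,s}}+\frac2T+\frac{\gamma^2}2\langle w_t,\hat\ell_t^{\,2}\rangle .
\]
On each of the $\nu$ intervals, the logarithms add up to at most $\ln(dT)$. It remains to note that $\hat\ell_t$ has conditional mean $1-y_t$, and that $\langle w_t,\hat\ell_t^{\,2}\rangle$ has conditional mean at most $d/\delta$.
\end{proof}

\subsection{The testing algorithm}\label{sec:algo}

From now on, $\delta:=(\ln T)^{-3}$. The algorithm depends on a parameter $W$, and we suppose that
\begin{equation}\label{eq:range}
\delta^{-15}\le K\le T,\qquad W\ge K/\delta .
\end{equation}
We set
\begin{gather*}
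m:=\lceil\delta^4K\rceil,\quad N:=\lceil\delta^6K\rceil,\quad p:=\frac{1-2\delta}N,\quad a:=\frac1{2p},\quad q:=p(1-e^{-a/W}),\\
H:=\delta W,\quad \eta:=\frac{\delta NW}K,\quad\lambda:=\delta^7,\quad h(n):=\min\{1,e^{\lambda(n-N)}\}.
\end{gather*}
For $T$ larger than a universal constant, which we always assume, \eqref{eq:range} implies
\begin{equation}\label{eq:par}
\begin{array}{c}
\frac1{2\delta}\le a\le\eta\le\delta W,\qquad Kq\le\frac K{2W}\le\frac\delta2,\qquad p\le\delta^2,\qquad pKη_{}\le\delta W,\\[2mm]
pK\lambda\le\delta,\qquad\lambda H\le\delta\eta,\qquad pHm\ge2W,\qquad e^{-\lambda\delta N}\le\delta/T .
\end{array}
\end{equation}

The algorithm keeps a \emph{list} with slots $0,\dots,m$, each of which holds an arm. At the start, they all hold arm $1$, and slot $0$ is never modified. The slots are the experts of \eqref{eq:share}, with $\gamma:=\ln((m+1)T)/(\delta W)$. We denote by $b_t$ the mean reward at round $t$ of a slot drawn from $w_t$. Since $m+1\le2\delta^4K$, the bound of Lemma \ref{lem:share} for the list is at most
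\begin{equation}\label{eq:list}
\delta W(\E[\nu]+1)+\delta KT/W .
\end{equation}

Each arm $i$ has a \emph{height} $Y_i\in[0,H)$, initially $0$. It is \emph{active} if $Y_i>0$ and \emph{idle} otherwise. To \emph{move} arm $i$ by $\xi$ means the following. Put $Z:=Y_i+\xi$ if the arm is active, and $Z:=\xi-E$ if it is idle, where $E$ is a new exponential variable with mean $W$. If $Z<H$, the new height is $Z^+$. If $Z\ge H$, the new height is $0$ and the arm is \emph{promoted}: it is written in the next of the slots $1,\dots,m$, taken in cyclic order. Simultaneous promotions are treated in the order of the indices.

Round $t$ has two stages.

\medskip\noindent
\textbf{Stage 1.} A \emph{trial} consists in drawing $U$ uniformly on $[0,1]$ and comparing it with $h(n)$, where $n$ is the current number of active arms. If $U\le h(n)$, all the arms are moved by $-\eta$, which we call a \emph{shift}, and another trial is made. Otherwise the stage ends, and then $n\le N-1$.

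\medskip\noindent
\textbf{Stage 2.} Exactly one of the following options is selected.
\begin{itemize}
\item[(a)] With probability $\delta$, play a slot drawn from $w_t$, use its reward $y$ as the observation in \eqref{eq:share}, and move all the arms by $-(y-\frac12)/\delta$.
\item[(b)] For each active arm $i$, with probability $p$, play $i$ and move it by $(x_{t,i}-\frac12)/p$.
\item[(c)] For each idle arm $i$, with probability $q$, play $i$ and move it by $(x_{t,i}-\frac12)/p$, with $E$ conditioned on $\{E\le a\}$.
\item[(d)] Otherwise, play a slot drawn from $w_t$ and ignore the reward.
\end{itemize}
By \eqref{eq:par}, options (a)--(c) have total probability at most $\delta+(N-1)p+Kq\le1-p$. We let $M$ be the total number of promotions, $J$ the total number of shifts, and $\Theta:=\eta J$. All the arms are idle after $\lceil H/\eta\rceil$ consecutive shifts, and $h(0)<1$, so that $\E[J]<\infty$.

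\subsection{The posterior law of a height}\label{sec:post}

Fix a table $x$ and an arm $i$. If $i$ is idle and $E>a$, a move by $(x_{t,i}-\frac12)/p\le a$ leaves it idle. The law of the heights, of the list and of the weights is therefore unchanged if we replace options (b) and (c), for this arm only, by a single one: with probability $p$, arm $i$ is \emph{called} and is moved by $(x_{t,i}-\frac12)/p$, with $E$ unconditioned. The extra probability is taken from (d).

We always use this description when we consider arm $i$. Its advantage is that the probabilities of the options do not depend on $Y_i$. Arm $i$ then undergoes one move per trial, with $\xi\in\{-\eta,0\}$, and one move per Stage 2, possibly with $\xi=0$. In Stage 2, given the whole past,
\begin{equation}\label{eq:xi}
|\xi|\le a,\qquad\E[\xi\,|\,\mbox{past}]=x_{t,i}-b_t,\qquad\E[\xi^2\,|\,\mbox{past}]\le\frac1{4p}+\frac1{4\delta}.
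\end{equation}

Let $n'$ be the number of active arms other than $i$. A trial is \emph{critical} for $i$ if $h(n')<U\le h(n'+1)$. Since $h(n'+1)\le e^\lambda h(n')$ and $n'\le n$, each trial satisfies
\begin{equation}\label{eq:crit}
\P[\mbox{critical}\,|\,\mbox{past}]\le2\lambda\,\P[\mbox{shift}\,|\,\mbox{past}].
\end{equation}

Consider an observer who knows $x$ and sees the variables $U$, the options, the slots drawn, the exponential variables of the other arms, and all the promotions. At each critical trial, before the move, we also show $Y_i$ to this observer. We denote by $\Gc$ the corresponding filtration. The list, the weights, the other heights and the increments $\xi$ of arm $i$ are $\Gc$-adapted.

We say that the arm is \emph{exposed} from a critical trial at which $Y_i>0$ until its height returns to $0$, and \emph{hidden} the rest of the time. Finally, we define a $\Gc$-adapted process $L$ with values in $[0,H]$, starting from $0$. At a critical trial, it is first reset to $Y_i$. At each move, it becomes
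\begin{equation}\label{eq:L}
L':=\min\{(L+\xi)^+,H\},
\end{equation}
and it is then reset to $0$ if the arm is promoted.

\begin{Proposition}\label{prop:post}
Consider a move of arm $i$, and condition on the information of the observer, including $\xi$ but not the outcome of the move. If the arm is exposed, then $Y_i=L$. If it is hidden, then
\[
(Y_i,Z)\quad\mbox{has the law of}\quad\big((L-E)^+,\,L-E+\xi\big),
\]
where $E$ is exponential with mean $W$.
\end{Proposition}

\begin{proof}
The first claim follows from \eqref{eq:L}. For the second one, we show by induction that the conditional law of $Y_i$ is that of $(L-E)^+$ whenever the arm is hidden. This holds whenever $Y_i=L=0$. Hence, it holds at the start, after a promotion, at the end of an exposed period, and at a critical trial that shows $Y_i=0$.

Assume that it holds before a move. The variable $U$, or the option and the slot, are independent of $Y_i$ given the past of $\Gc$, and so are the exponential variables of the other arms. Unless the trial is critical, they determine $\xi$. Observing them thus leaves the law of $Y_i$ unchanged.

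Given $E\ge L$, the variable $E-L$ is again exponential with mean $W$, and can play the role of the new variable drawn for an idle arm. This gives the announced law of $(Y_i,Z)$. For the same reason, given that there is no promotion, $Z$ has the law of $\min\{L+\xi,H\}-E$. Its positive part has the law of $(L'-E)^+$.
\end{proof}

\begin{Remark}
This is where the table has to be fixed in advance. If $x_{t,i}$ could depend on the past plays, it would depend on $Y_i$, and Proposition \ref{prop:post} would fail.
\end{Remark}

\section{Asymptotics of the minimax regret}\label{sec:main}

We start with an informal computation. The process $L$ accumulates an estimate of the advantage of arm $i$ over the list, net of the shifts. By Proposition \ref{prop:post}, once $L$ has reached $H$, promotion occurs at rate $1/W$ per unit of advantage. Finding a good arm should therefore cost $W$.

On the other hand, what the player gains by sampling an active arm is $p$ times the variation of its height. These variations cancel out, except when the level $0$ is crossed. As the posterior density is bounded by $1/W$, the crossings cost at most $p\,\E[\xi^2]/(2W)\simeq1/(8W)$ per arm and per round. The shifts allow the comparator to gain $\Theta$ without being noticed. But they occur when almost all the rounds are devoted to active arms, so that the player gains $\Theta$ as well. This leads to the bound
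\begin{equation}\label{eq:trade}
SW+\frac{KT}{8W},
\end{equation}
whose minimum is $\sqrt{SKT/2}$.

In the statements, $T\to\infty$, and $K$, $S$ and $\eps$ may depend on $T$.

\begin{Assumption}\label{ass}
$\min\{K,\,T/(KS)\}\ge(\ln T)^{45}$.
\end{Assumption}

\begin{Theorem}\label{thm:static}
Let Assumption \ref{ass} hold with $S=1$. Then,
\[
\Big(\frac12-o(1)\Big)\sqrt{KT}\ \le\ R(T,K)\ \le\ \Big(\frac1{\sqrt2}+O\Big(\frac1{\ln T}\Big)\Big)\sqrt{KT}.
\]
\end{Theorem}

\begin{Theorem}\label{thm:track}
Let Assumption \ref{ass} hold. Assume that $S\to\infty$ and that $1/\ln T\le\eps\to0$. Then,
\[
R^\eps_S(T,K)=(1+o(1))\sqrt{SKT/2}.
\]
The upper bound does not require that $S\to\infty$.
\end{Theorem}

\begin{Remark}
For $S=1$, Assumption \ref{ass} covers all the horizons $T=K^r$ with $r>1$. It excludes the limit $T\to\infty$ with $K$ fixed. We made no attempt to optimize the exponent $45$. The lower bound of Theorem \ref{thm:static} only uses that $K$ and $T/K$ tend to infinity.
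\end{Remark}

\begin{Remark}
Theorem \ref{thm:static} puts no restriction on the table. The class in Theorem \ref{thm:track} contains, with high probability, the tables generated by independent Bernoulli rewards whose means vary arbitrarily in time but stay within $\eps/2$ of each other, see Section \ref{sec:lowtrack}. We do not know the constant for $\eps=1$.
\end{Remark}

\section{Upper bounds}\label{sec:upper}

We first make \eqref{eq:trade} rigorous for the algorithm of Section \ref{sec:algo}, up to two error terms that depend on the table. These terms are then removed by a modification of the arms.

\subsection{The cost of the tests}

Let
\[
G:=p\,\E\sum_{t\le T}\ \sum_{i\text{ active in Stage 2}}(x_{t,i}-b_t).
\]

\begin{Lemma}\label{lem:cost}
$\displaystyle G\ge pH\,\E[M]+(1-7\delta)\E[\Theta]-(1+\delta)\frac{KT}{8W}-\delta W.$
\end{Lemma}

\begin{proof}
Step 1. Fix an arm $i$. For each of its moves, set $r:=Z^+-Y_i-\xi\1_{\{Y_i>0\}}$. It equals $Z^-$ if the arm is active and $Z^+$ if it is idle. The new height is at most $Z^+-H\1_{\{\text{promotion}\}}$, and the final height is non-negative. Summing over the moves, we obtain
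\begin{equation}\label{eq:tele}
\sum\xi\1_{\{Y_i>0\}}\ge HM_i-\sum r,
\end{equation}
where $M_i$ is the number of promotions of $i$.

If the arm is hidden, Proposition \ref{prop:post} allows us to write $Y_i=v^+$ and $Z=v+\xi$, where $v$ has a conditional density bounded by $1/W$. Then, $r=|v+\xi|$ if $v$ lies between $0$ and $-\xi$, and $r=0$ otherwise. Its conditional mean is thus at most $\xi^2/(2W)$. During an exposed period, $r$ vanishes except at the last move, where $r\le|\xi|\le\eta$. By \eqref{eq:xi} and \eqref{eq:crit},
\[
\E\sum r\le\frac1{2W}\Big(\frac T{4p}+\frac T{4\delta}+\eta^2\E[J]\Big)+2\lambda\eta\,\E[J].
\]

Step 2. Let $n_k$ be the number of active arms just before the $k$-th shift. We take expectations in \eqref{eq:tele}, multiply by $p$ and sum over $i$. In view of \eqref{eq:xi}, Step 1 and \eqref{eq:par},
\[
G-p\eta\,\E\sum_{k\le J}n_k\ \ge\ pH\,\E[M]-(1+\delta)\frac{KT}{8W}-\frac52\delta\,\E[\Theta].
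\]

Step 3. Let $J_0$ be the number of shifts such that $n_k\le(1-\delta)N$. There are $T+J$ trials, so that $\E[J_0]\le e^{-\lambda\delta N}(T+\E[J])\le\delta+\delta\,\E[J]$. Hence,
\[
p\eta\,\E\sum_{k\le J}n_k\ge(1-3\delta)\,\eta\,\E[J-J_0]\ge(1-4\delta)\E[\Theta]-\delta W .
\]
Combined with Step 2, this is the required result.
\end{proof}

\subsection{The delay in finding the comparator}

Fix a comparator $j$ with $S$ segments, and set $B:=X_j-\E\sum_{t\le T}b_t$.

\begin{Lemma}\label{lem:delay}
We have
\begin{align}
B&\le(1+3\delta)W\Big(S+\frac{\E[M]}m\Big)+(1+2\delta)\E[\Theta]+\delta W+\frac{\delta KT}W,\label{eq:B1}\\
B&\le X_j-X_1+2\delta W+\frac{\delta KT}W.\label{eq:B2}
\end{align}
\end{Lemma}

\begin{proof}
The bound \eqref{eq:B2} is \eqref{eq:list} applied to slot $0$. We now prove \eqref{eq:B1}.

Step 1. Consider a segment on which $j_t=i$. We divide it into periods. It begins with a \emph{waiting} period, which ends with the first round in which $i$ is promoted. A \emph{listed} period follows, which ends with the round in which the slot used for this promotion is overwritten. It is empty if this happens in the round of the promotion. A new waiting period then begins, and so on until the end of the segment.

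The type of a round is predictable. A slot is overwritten after exactly $m$ further promotions. The total number $P$ of waiting periods therefore satisfies $P\le S+M/m$. By \eqref{eq:list}, the contribution of the listed rounds to $B$ is at most $\delta W(\E[P]+1)+\delta KT/W$.

Step 2. We turn to the waiting rounds, and use on each segment the notations of Section \ref{sec:post} for the corresponding arm $i$. For each move, set $u:=(L+\xi-H)^+\in[0,a]$. By \eqref{eq:L}, $\xi\le L'-L+u$. Within a waiting period, $L$ is reset only at critical trials and after the last move. The sum of the increments $\xi$ over the period is thus at most
\[
H+H\cdot\#\{\mbox{critical trials in the period}\}+\sum u .
\]
By Proposition \ref{prop:post}, the conditional probability of a promotion is at least $1-e^{-u/W}\ge u/(W+a)$, whether the arm is hidden or exposed. Each waiting period contains at most one promotion of $i$. Hence, the expected sum of $u$ over all the waiting periods is at most $(W+a)\E[P]$.

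Step 3. By \eqref{eq:xi}, the contribution of the waiting rounds to $B$ is the expected sum of their Stage 2 increments. Their Stage 1 increments add up to at least $-\Theta$. By Step 2 and \eqref{eq:crit}, this contribution is at most
\[
(W+a+H)\E[P]+2\lambda H\,\E[J]+\E[\Theta]\le(1+2\delta)\big(W\E[P]+\E[\Theta]\big),
\]
where we used \eqref{eq:par}. Adding the bound of Step 1 gives \eqref{eq:B1}.
\end{proof}

\subsection{The regret of the testing algorithm}

\begin{Proposition}\label{prop:main}
Assume \eqref{eq:range} and set $\theta:=Kq\le K/(2W)$. For every table and every comparator $j$ with $S$ segments, the algorithm of Section \ref{sec:algo} satisfies
\[
X_j-\E\sum_{t\le T}x_{t,A_t}\le(1+10\delta)\Big(SW+\frac{KT}{8W}\Big)+\theta(X_j-\bar X)+10\delta(X_j-X_1).
\]
\end{Proposition}

\begin{proof}
The conditional mean reward of round $t$ is
\[
b_t+(p-q)\sum_{i\text{ active}}(x_{t,i}-b_t)+q\sum_{i\le K}(x_{t,i}-b_t).
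\]
With $\kappa:=1-q/p=e^{-a/W}\in[1-\delta,1]$, the regret is therefore equal to
\[
(1-\theta-10\delta)B+10\delta B-\kappa G+\theta(X_j-\bar X).
\]
We bound the first term by $1-10\delta$ times the right-hand side of \eqref{eq:B1}, which is non-negative. We use \eqref{eq:B2} for the second term and Lemma \ref{lem:cost} for the third one.

The coefficient of $\E[\Theta]$ is then at most $(1-10\delta)(1+2\delta)-(1-\delta)(1-7\delta)\le0$. The coefficient of $\E[M]$ is at most $W/m-\kappa pH\le0$, by \eqref{eq:par}. Apart from $\theta(X_j-\bar X)+10\delta(X_j-X_1)$, the remaining terms are bounded by
\[
SW+(2\delta+20\delta^2)W+(1+9\delta+80\delta^2)\frac{KT}{8W},
\]
which concludes the proof.
\end{proof}

\subsection{Conclusion of the proof of the upper bounds}

Let Assumption \ref{ass} hold and write $V:=V_S(x)$. We add an arm which is never far from $V$, in order to control the last term of Proposition \ref{prop:main}. For Theorem \ref{thm:static}, we also redirect towards this new arm those which have fallen far behind.

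\medskip\noindent
Step 1. We first construct the new table. Set $\rho:=\delta\sqrt{K/T}$. Independently of each other, the rounds are of \emph{tracking} type with probability $\delta$, of \emph{audit} type with probability $\rho$, and of \emph{inner} type with probability $\pi:=1-\delta-\rho$.

A separate copy of \eqref{eq:share} is run on the $K$ arms, with $\gamma:=\sqrt{\delta S\ln T/(KT)}$. At every round, an arm $I_t$ is drawn from its weights. In tracking rounds, $I_t$ is played and its reward is the observation. This copy receives no other observation. By Lemma \ref{lem:share}, its regret against any predictable sequence with $\nu\le2S$ is at most a number
\[
C=O\big(\sqrt{SKT\ln T/\delta}\big),\qquad\mbox{which satisfies}\quad\delta C=O\big(\sqrt{SKT}/\ln T\big)\quad\mbox{and}\quad C\le\delta T .
\]

In audit rounds, an arm is played uniformly at random. Let $\hat X_{t,i}$ be $K/\rho$ times the sum of the rewards obtained from arm $i$ in the audit rounds up to $t$. Its mean is $X_{t,i}:=\sum_{s\le t}x_{s,i}$. For Theorem \ref{thm:static}, we set
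\[
\sigma_i:=T\wedge\min\{t:\hat X_{t,i}<\max_l\hat X_{t,l}-2\delta T\},
\]
while $\sigma_i:=T$ for Theorem \ref{thm:track}. In both cases, $\sigma_0:=0$. For $0\le i\le K$, we define
\[
y_{t,i}:=x_{t,i}\1_{\{t\le\sigma_i\}}+x_{t,I_t}\1_{\{t>\sigma_i\}},\qquad x'_{t,i}:=y_{t,i}\1_{\{t\text{ is inner}\}}.
\]

We run the algorithm of Section \ref{sec:algo} on the table $x'$, which has $K+1$ arms, with arm $0$ in the role of arm $1$ and with $W:=\sqrt{(K+1)T/(8S)}$. Its choice is carried out in inner rounds, and it is given the reward $0$ in the other ones. Condition \eqref{eq:range} follows from Assumption \ref{ass}.

The table $x'$ does not depend on the choices of this algorithm, so that Proposition \ref{prop:main} applies conditionally on $x'$. Set $F_j:=\E\sum_ty_{t,j_t}$, and let $\bar F$ be the average of $F_0,\dots,F_K$. The total expected reward is then at least
\begin{equation}\label{eq:wrap}
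\pi\big[(1-\theta-10\delta)F_j+\theta\bar F+10\delta F_0\big]+\delta F_0-(1+10\delta)\sqrt{S(K+1)T/2},
\end{equation}
for every comparator $j$ with $S$ segments and values in $\{0,\dots,K\}$. Note that $F_0\ge V-C$.

\medskip\noindent
Step 2. Suppose that, for some $\zeta\ge0$ and some such $j$,
\begin{equation}\label{eq:goal}
F_j\ge V-1\qquad\mbox{and}\qquad\bar F\ge V-\zeta T-C-1 .
\end{equation}
Since $\pi+\delta=1-\rho$ and $\theta\le\delta$, \eqref{eq:wrap} shows that the regret is at most
\[
(1+10\delta)\sqrt{S(K+1)T/2}+\theta\zeta T+12\delta C+\rho T+1=\Big(1+O\Big(\zeta+\frac1{\ln T}\Big)\Big)\sqrt{SKT/2}.
\]
In the setting of Theorem \ref{thm:track}, \eqref{eq:goal} holds with $\zeta=\eps$ and with $j$ a best comparator. This proves the upper bound of this theorem.

\medskip\noindent
Step 3. It remains to check \eqref{eq:goal} with $\zeta=3\delta$ in the setting of Theorem \ref{thm:static}. The increments of $\hat X_{\cdot,i}$ are independent, bounded by $K/\rho$, and have variance at most $K/\rho$. Moreover, $\delta^2T\rho/K=\delta^3\sqrt{T/K}\ge(\ln T)^{13}$. By Bernstein's inequality, the event
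\[
\Omega_\circ:=\{|\hat X_{t,i}-X_{t,i}|\le\delta T/4\ \mbox{ for all }t,i\}
\]
has probability at least $1-1/T$.

Let $\star$ be a best arm. On $\Omega_\circ$, the definition of $\sigma_i$, used at time $\sigma_i-1$, gives $X_{\sigma_i,i}\ge X_{\sigma_i,\star}-3\delta T$. Lemma \ref{lem:share}, with $s_t=\star$ for $t>\sigma_i$ and $s_t=\partial$ before, then yields $F_i\ge V-3\delta T-C-1$. This proves the second part of \eqref{eq:goal}.

As for the first part, assume that $X_{t,\star}\ge\max_lX_{t,l}-\delta T$ for all $t$. Then, $\sigma_\star=T$ on $\Omega_\circ$, and we can take $j=\star$. Otherwise, there is a comparator with two segments whose reward exceeds $V+\delta T$. In this case, $F_0\ge V+\delta T-C\ge V$, and we take $j=0$. \qed

\section{Lower bounds}\label{sec:lower}

Both lower bounds are obtained by drawing the table at random. They rely on the data processing inequality for the relative entropy, as in \cite{GMS}. If an event $D$ satisfies $\P[D]\ge1-\beta$ with $\beta\le1/2$, it gives
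\begin{equation}\label{eq:kl}
\Q[D]\ge\exp\Big(-\frac{{\rm KL}(\P\|\Q)+{\rm e}(\beta)}{1-\beta}\Big),
\end{equation}
where ${\rm e}$ is the binary entropy. Indeed, ${\rm KL}(\P\|\Q)\ge\P[D]\ln(1/\Q[D])-{\rm e}(\P[D])$. We write ${\rm kl}$ for the relative entropy between Bernoulli laws, and we fix $\alpha\in(0,1/4)$, to be sent to $0$ at the end.

\subsection{The best fixed arm}

Set $g_t:=\frac12\sqrt{K/(T-t)}$ for $t\le(1-\alpha)T$, and $g_t:=0$ afterwards. Let $I$ be a uniformly distributed arm. Under $\Q$, and given $I$, the rewards are independent Bernoulli variables with mean $\frac12+g_t\1_{\{i=I\}}$. Under $\P$, all the means are $\frac12$.

We have $\P[A_t=I]=1/K$ for all $t$, and ${\rm kl}(\frac12,\frac12+g)=(2+o(1))g^2$ as $g\to0$. For $t\le(1-\alpha)T$, the relative entropy between the two laws of $I$ and of the history up to the choice of $A_t$ is
\[
\frac1K\sum_{s<t}{\rm kl}\Big(\frac12,\frac12+g_s\Big)\le\frac{1+o(1)}2\,\ln\frac T{T-t}.
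\]
By \eqref{eq:kl}, $\Q[A_t\ne I]\ge(1-o(1))\sqrt{(T-t)/T}$, uniformly in these $t$. The expected regret against arm $I$ is therefore
\[
\sum_tg_t\,\Q[A_t\ne I]\ge(1-\alpha-o(1))\,\frac12\sqrt{KT}.
\]
This completes the proof of Theorem \ref{thm:static}. \qed

\subsection{Many segments}\label{sec:lowtrack}

Set
\[
S':=(1-\alpha)S,\quad W:=\sqrt{\frac{KT}{8S'}},\quad g:=\frac\eps4,\quad\tau:=\Big\lceil\frac{\alpha T}{S'}\Big\rceil,\quad\ell:=\Big\lceil\frac W{\alpha^2g}\Big\rceil .
\]
Assumption \ref{ass} and the condition $\eps\ge1/\ln T$ imply that $\ell=o(\tau)$.

\medskip\noindent
Step 1. We divide the horizon into $\lfloor T/\tau\rfloor$ blocks of length $\tau$. Given their means, the rewards are independent Bernoulli variables. At the start of each block, one arm is the \emph{leader}. Its mean is $\frac12$ during the whole block, and the other arms have mean $\frac12-g$, except if a \emph{burst} occurs.

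A block is \emph{live} if fewer than $S-1$ bursts have occurred before it. A live block contains a burst with probability $\alpha$. In this case, an arm $I$ is drawn uniformly among the $K-1$ non-leaders, and a date $s$ uniformly among the first $\tau-\ell$ rounds of the block. The mean of $I$ is $\frac12+g$ in rounds $s,\dots,s+\ell-1$, and $\frac12$ in the remaining rounds of the block, and $I$ is the leader of the next block. Otherwise the leader does not change. There is no burst in the blocks that are not live, nor in the leftover rounds.

The comparator that starts with the first leader, and switches to $I$ at the beginning of each burst, has $S$ segments. It has the largest mean at every round, so that each round contributes a non-negative amount to the expected regret against it. Since $S\to\infty$, Chebyshev's inequality shows that all the blocks are live with probability $1-o(1)$.

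\medskip\noindent
Step 2. Consider a live block, and condition on all that precedes it. Let $n$ be the expected number of plays of non-leaders in the block when there is no burst, and set $z:=gn/(\alpha W)$. Let $\Q$ be the law given that there is a burst. Let $\P$ be the law under which $(s,I)$ is drawn in the same way, but has no effect on the rewards.

Fix $0\le u<\ell$. The relative entropy between the two laws of $(s,I)$ and of the history up to the choice of $A_{s+u}$ is at most
\[
\frac{un}{(K-1)(\tau-\ell)}\,{\rm kl}\Big(\frac12-g,\frac12+g\Big)=(1+o(1))\frac{8g^2un}{K\tau}=(1+o(1))\frac{zgu}W .
\]
Since $\P[A_{s+u}=I]\le1/(K-1)$, it follows from \eqref{eq:kl} that the expected regret in the block is at least
\[
(1-\alpha)gn+\alpha g\sum_{u<\ell}\Q[A_{s+u}\ne I]\ge(1-o(1))\,\alpha W\Big[(1-\alpha)z+\int_0^{1/\alpha^2}e^{-zv}dv\Big],
\]
uniformly in $z\ge0$. If $z\le\alpha$, the integral is at least $(1-e^{-1})/\alpha\ge2$. If $z>\alpha$, it is at least $(1-e^{-1/\alpha})/z\ge(1-\alpha)/z$. In both cases, the bracket is at least $2(1-\alpha)$. Summing over the blocks, we obtain an expected regret of at least
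\[
(1-o(1))\,2(1-\alpha)S'W=(1-o(1))(1-\alpha)^{3/2}\sqrt{SKT/2}.
\]

\medskip\noindent
Step 3. We finally check that the table is admissible. Given the means, $X_j-\bar X$ is, for each comparator $j$, a sum of $T$ independent variables with values in $[-1,1]$, whose expectation is at most $2gT=\eps T/2$. There are at most $(KT)^S$ comparators. By Hoeffding's inequality and Assumption \ref{ass}, the probability that $V_S(x)-\bar X>\eps T$ is at most $(KT)^Se^{-\eps^2T/8}\le1/T$. This event contributes at most $1$ to the expected regret. Letting $\alpha\to0$ completes the proof of Theorem \ref{thm:track}. \qed

\end{document}
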